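\documentclass{epl}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\title{Exact optimal strategies in collective Parrondo games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Exact optimal strategies in Parrondo games}
\institute{}

\begin{document}

\maketitle
\begin{abstract}
We solve the collective version of Parrondo's paradox in which a fraction $\gamma$ of a large population plays, in each turn, a game of our choice. The choice with the best immediate return is known to do worse, in some cases, than periodic or random sequences. Here we find the best of all strategies, for every $\gamma$. For fair games and $\gamma<2/3$ the problem is equivalent to a lattice gas with convex repulsion. The optimal sequence mixes the games as evenly as possible, its composition follows a devil's staircase, and for uncountably many $\gamma$ no periodic sequence is optimal. For $\gamma\ge 2/3$ there is a single transition, from ABB to ABABB. Outside a set of $\gamma$ of Hausdorff dimension zero, the optimal sequence is periodic and survives a small bias, and observing the $N$ players improves its gain per turn by at most an amount exponentially small in $N$.
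\end{abstract}

A Brownian particle in a periodic asymmetric potential acquires a net velocity when the potential is switched on and off \cite{ajdari}. The discrete counterpart of this flashing ratchet is {\em Parrondo's paradox} \cite{nature}, in which two games that lose separately win when they are alternated. Both systems raise the same two questions: when should one switch, and how much does it help to look at the system before deciding?

In game A, the capital of a player goes up by one unit with probability $p_1=1/2-\epsilon$ and down by one unit otherwise. In game B, the probability to win is $p_3=\rho^2/(1+\rho^2)-\epsilon$ if the capital is a multiple of three, and $p_2=1/(1+\rho)-\epsilon$ if it is not. For every $0<\rho<1$ both games are fair when $\epsilon=0$ \cite{limit}. The original coins correspond to $\rho=1/3$.

Dinis and Parrondo \cite{dp} introduced a collective version with $N$ players. In each turn $\gamma N$ of them are drawn at random, and all those drawn play the same game, which we choose knowing every capital. (Our results also hold if each player is drawn independently with probability $\gamma$.) These authors found that the short-range (SR) optimal strategy, which maximizes the return of the present turn, can lose while ``blind'' periodic or random sequences win. They obtained the true optimum only for a simpler model of a production plant.

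The SR strategy was later studied for finite $N$ \cite{vdb}. For $N=\infty$ and $\epsilon=0$, Ethier and Lee \cite{greedy} proved that it ends up playing B forever if $\gamma\le2/3$, and described its limit cycles for $\gamma>2/3$. The long-run optimal strategy has, to our knowledge, been treated only for $\gamma=1$. There Dinis \cite{dinis} found the sequence ABABB by numerical backward induction, and Luck \cite{luck} compared periodic, random and quasiperiodic sequences. Strategies that observe a finite population can do better than ABABB \cite{dinis,collective}.

In this Letter we find the optimal strategy for all $\gamma\in(0,1]$ and $\rho\in(0,1)$. A strategy is called optimal if it maximizes the long-run average gain per player and turn. We measure gains in units of $\gamma K$, and use the parameters
\begin{gather}
K=\frac{(1-\rho)^3}{3(1+\rho)(1+\rho^2)},\qquad
\delta=\sqrt{\frac14-\frac{2\rho^2}{(1+\rho)^2(1+\rho^2)}},\nonumber\\
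s=\frac{3\gamma}{2},\quad a=1-s,\quad h=\gamma\delta,\quad b_{1}=a+h,\quad b_2=a-h,\quad D=s^2-h^2 .
\end{gather}
Note that $0<\delta<1/2$, so $\eta\equiv h/s$ depends only on $\rho$ and lies in $(0,1/3)$. For a function of a variable $b$ we write
\begin{equation}
[\phi]=\frac{\phi(b_1)-\phi(b_2)}{b_1-b_2},\qquad U_k=[b^k].
\end{equation}

The {\em regular sequence of slope} $\theta$ is the one with $\lfloor(i+1)\theta+\varphi\rfloor-\lfloor i\theta+\varphi\rfloor$ games A between the $i$-th and the $(i+1)$-th game B, where $\varphi$ is an arbitrary phase. It is periodic for rational $\theta$: the slopes $1/2$ and $2/3$ give ABB and ABABB. For irrational $\theta$ it is an aperiodic Sturmian sequence. We prove four results, of which the first three refer to $\epsilon=0$ and $N=\infty$.
\begin{itemize}
\item \emph{Optimal sequence for $\gamma<2/3$}. Let $f$ be the piecewise linear function with $f(n)=a^n$ at the integers $n\ge0$, and put
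\begin{align}
g(\theta)&=\frac{1}{1+\theta}\Big(1-D\sum_{k\ge2}U_{k-1}f(k\theta)\Big),\label{g}\\
\Psi(\theta)&=D\sum_{k\ge2}U_{k-1}\,a^{n_k}\big(1+(k+n_k)s\big),\qquad n_k=\lfloor k\theta\rfloor .\label{Psi}
\end{align}
There is a unique $\theta^*$ with
\begin{equation}
\Psi(\theta^*)\le1\le\Psi(\theta^*-),\label{crit}
\end{equation}
where $\Psi(\theta-)$ is the left limit. The regular sequence of slope $\theta^*$ is optimal, and its gain is $g(\theta^*)$.

\item \emph{Devil's staircase}. As $\gamma\to0$, $\theta^*$ tends to a number $\theta_0>1/2$ given below. Every slope in $(1/2,\theta_0)$ is optimal for some $\gamma$, and every rational one on a whole interval of $\gamma$. Let $\mathcal E$ be the set of $\gamma<2/3$ for which \eqref{crit} contains an equality. Outside $\mathcal E$, $\theta^*$ is rational and locally constant. The set $\mathcal E$ has Hausdorff dimension zero, but it contains uncountably many $\gamma$ for which no periodic sequence is optimal.

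\item \emph{Optimal sequence for $\gamma\ge1/2$}. There is a threshold $\gamma_c(\rho)\in(8/9,1)$ such that ABB is optimal for $1/2\le\gamma\le\gamma_c$, and ABABB for $\gamma_c\le\gamma\le1$. For $\rho=1/3$, $0.94<\gamma_c<0.95$.

\item \emph{Bias and finite populations}. Let $\gamma\notin\mathcal E\cup\{\gamma_c\}$, and let $P$ be the periodic sequence just described. There are $\epsilon_0,\kappa,C>0$ with the following property. For $|\epsilon|\le\epsilon_0$ and all $N$ and $T$, no strategy has an expected gain in $T$ turns that exceeds that of $P$ by more than
\begin{equation}
C\left(1+Te^{-\kappa N}\right).\label{finiteN}
\end{equation}
The strategy may use all the capitals, the whole past, and the list of players drawn in the present turn. In particular, $P$ is exactly optimal for $N=\infty$ and $|\epsilon|\le\epsilon_0$.
\end{itemize}
Below, $C$ and $\kappa$ denote positive constants that depend on $\gamma$ and $\rho$ and may change from line to line.

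We begin by reducing the dynamics for $\epsilon=0$ and $N=\infty$. The evolution is then deterministic, so any strategy simply generates a sequence of games. Let $\pi=(\pi_0,\pi_1,\pi_2)$ be the distribution of the capital modulo three. One turn multiplies $\pi$ by $M=(1-\gamma)I+\gamma\Pi$, where $\Pi$ is the transition matrix of the game played. On vectors whose entries sum to zero, $M_{\rm A}$ is multiplication by $a$. The matrix $\Pi_{\rm B}$ has trace zero and determinant $p_3p_2^2+(1-p_3)(1-p_2)^2=1/4-\delta^2$. Hence the eigenvalues of $M_{\rm B}$ are $1$, $b_1$ and $b_2$.

Game A yields no gain, and game B yields $\gamma\ell(\pi)$, with $\ell(\pi)=(2p_3-1)\pi_0+(2p_2-1)(\pi_1+\pi_2)$. Let $\pi^{\rm A}$ be the uniform distribution and $\pi^{\rm B}$ the stationary distribution of B. Write $\pi^{\rm A}-\pi^{\rm B}=v_1+v_2$, with $M_{\rm B}v_j=b_jv_j$. Since B is fair, $\ell(\pi^{\rm B})=0$. Both $\pi^{\rm A}$ and $M_{\rm B}\pi^{\rm A}$ have $\pi_0=1/3$, so $\ell$ equals $K$ on both. These relations give
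\[
\ell(v_1)=\frac{K(1-b_2)}{2h},\qquad \ell(v_2)=-\frac{K(1-b_1)}{2h}.
\]
Thus $v_1,v_2\ne0$, and any state can be written as $\pi=\pi^{\rm B}+w(b_1)v_1+w(b_2)v_2$. Using $D=(1-b_1)(1-b_2)$, the games become
\begin{equation}
\mbox{A: } w\to aw+s,\ \mbox{ gain } 0;\qquad
\mbox{B: } w\to bw,\ \mbox{ gain } D\left[\frac{w}{1-b}\right].\label{modes}
\end{equation}
For $\gamma$ small, each mode is a discrete copy of the plant of ref.~\cite{dp}, exhausted by B and restored by A. The gain is the {\em difference} between the outputs of two such plants.

Let $G(W)$ be the total gain of a finite sequence $W$ of length $|W|$, started from the uniform state $w=1$. Since $|a|,|b_1|,|b_2|<1$, a change of the initial state changes the gain by at most $C$. Up to such an error we may therefore close $W$ into a cycle and use its periodic steady state. The substitution $w=1-(1-b)S$ turns \eqref{modes} into
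\begin{equation}
\mbox{A: } S\to aS,\ \mbox{ gain } 0;\qquad
\mbox{B: } S\to 1+bS,\ \mbox{ gain } 1-D[S].\label{S}
\end{equation}
Suppose the cycle has $n\ge1$ games B, the $i$-th being followed by $m_i$ games A. Put $m_{i,k}=m_i+\dots+m_{i+k-1}$, with cyclic indices. Iterating \eqref{S}, the value of $S$ just before the $j$-th B is $\sum_{k\ge1}b^{k-1}a^{m_{j-k,k}}$. Since $U_0=0$, the gain per period is
\begin{equation}
G_{\rm cyc}=n-D\sum_{k\ge2}U_{k-1}\sum_{i=1}^n a^{m_{i,k}}.\label{gas}
\end{equation}

Let us first take $\gamma<2/3$. Then $0<a<1$, and $U_k>0$ for $k\ge1$ because $|b_2|<b_1$. Equation~\eqref{gas} describes a lattice gas whose particles are the games B, with a convex repulsion between $k$-th neighbours. Regular configurations are known to minimize energies of this type \cite{hubbard,pokrovsky}, and the same convexity idea appears in queueing theory \cite{hajek}. We use it in a form that also gives the cost of a deviation.

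In a regular sequence of slope $\theta$, $m_{i,k}$ takes only the values $\lfloor k\theta\rfloor$ and $\lceil k\theta\rceil$, with mean $k\theta$. The mean of $a^{m_{i,k}}$ is then $f(k\theta)$, and the gain per turn is \eqref{g}. The right derivative of $f$ at $k\theta$ is $-sa^{n_k}$. It follows that the right and left derivatives of $g$ are
\[
\frac{\Psi(\theta)-1}{(1+\theta)^2}\qquad\mbox{and}\qquad\frac{\Psi(\theta-)-1}{(1+\theta)^2}.
\]
Raising $n_k$ by one lowers the $k$-th term of \eqref{Psi} by $DU_{k-1}s^2(k+n_k+1)a^{n_k}$. So $\Psi$ jumps down at every positive rational and is continuous elsewhere. Moreover, $\Psi(0)>D\sum_kU_{k}=1$ and $\Psi(\infty)=0$. Therefore \eqref{crit} has a unique solution $\theta^*>0$, and $g$ is strictly increasing before $\theta^*$ and strictly decreasing after it. Put $g^*=g(\theta^*)$, which is positive because $g(0)=0$.

Choose $\omega\in[0,1]$ with $\omega\Psi(\theta^*-)+(1-\omega)\Psi(\theta^*)=1$. Let $\sigma_k$ be the average of the left and right derivatives of $f$ at $k\theta^*$, with these same weights. The corresponding average of the derivatives of $g$ vanishes, which means that $-D\sum_k kU_{k-1}\sigma_k=g^*$. By convexity,
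\[
R_k(m)\equiv a^m-f(k\theta^*)-\sigma_k(m-k\theta^*)\ge0
\]
for all integers $m\ge0$. Inserting this in \eqref{gas}, with $\sum_im_{i,k}=k\sum_im_i$ and $|W|=n+\sum_im_i$, we get the identity
\begin{equation}
G_{\rm cyc}=g^*|W|-D\sum_{k\ge2}U_{k-1}\sum_{i=1}^nR_k(m_{i,k}).\label{identity}
\end{equation}
Hence $G(W)\le g^*|W|+C$ for every $W$ (a sequence with no B gains nothing). This proves the first result. Jensen's inequality in \eqref{gas} also shows that a periodic sequence with $\theta$ games A per game B gains at most $g(\theta)$ per turn. If $\theta^*$ is irrational, every periodic sequence is therefore strictly worse than the optimal one.

For later use we need a stronger bound when the optimal sequence $P$ is periodic. Let $d(W)$ be the least number of cuts that split $W$ into pieces, each of which occurs in the infinite sequence $P$. We claim that, for $\gamma\notin\mathcal E$,
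\begin{equation}
G(W)\le g^*|W|+C-\kappa\,d(W).\label{defects}
\end{equation}
In this case $\theta^*$ is rational, with denominator $l$ say, and $0<\omega<1$. Then $R_k(m)$ is positive at all integers with $|m-k\theta^*|\ge1$, and it grows linearly with $m$. Call an index $i$ bad if $|m_{i,k}-k\theta^*|\ge1$ for some $2\le k\le 2l+1$. Each bad index costs at least $\kappa(1+m_i)$ in \eqref{identity}.

Now consider a run of good indices, and put $\tau_i=m_1+\dots+m_{i-1}-i\theta^*$. In the run, $\tau_{i+2l}=\tau_i$ and $|\tau_{i+k}-\tau_i|<1$ for $2\le k\le2l+1$. Shifting indices by multiples of $2l$ gives $|\tau_i-\tau_j|<1$ for any two indices of the run. Thus $m_1+\dots+m_{i-1}=\lfloor i\theta^*+\varphi\rfloor$, with $\varphi$ the largest $\tau_i$ in the run, and the run is a piece of $P$ up to its last B. The gap after that B is at most $2\theta^*+1$. Consequently $d(W)\le C+C\sum_{\rm bad}(1+m_i)$, which proves \eqref{defects}.

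We now follow $\theta^*$ as $\gamma$ varies. For $1/2\le\gamma<2/3$ we have $a\le1/4$ and $D\ge8s^2/9$. The term $k=2$ alone gives $\Psi(\frac12-)\ge D(1+2s)\ge5/4$. To bound $\Psi(\frac12)$, note that $U_k=\sum_{j<k}b_1^{k-1-j}b_2^j$ is at most $b_1^{k-1}$ if $b_2\le0$, and at most $(b_1+b_2)^{k-1}$ otherwise. In both cases $U_k\le2^{1-k}$. Also $D\le s^2$, and for $n\ge1$ the product $s^2a^n(1+(k+n)s)$ increases with $a$ on $[0,1/4]$, its logarithmic derivative being at least $n/a-3/s\ge0$. Evaluating it at $a=1/4$,
\[
\Psi(\tfrac12)\le\frac94\sum_{j\ge1}\frac{15+27j}{8\cdot16^j}=\frac{657}{800}<1 .
\]
So $\theta^*=1/2$ and $\gamma\notin\mathcal E$ throughout this range.

For $\gamma\to0$ we use $a^x\le f(x)\le a^{x-1}$ and $\sum_kU_{k-1}z^k=z^2/((1-zb_1)(1-zb_2))$ with $z=a^\theta$. They give
\begin{equation}
g(\theta)\to\frac{L^2-1}{L(L^2-\eta^2)},\qquad L=1+\theta .\label{small}
\end{equation}
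This limit increases up to the only root $L=1+\theta_0>1$ of $L^4-(3-\eta^2)L^2+\eta^2=0$, and decreases afterwards. The polynomial is negative at $L=3/2$, so $\theta_0>1/2$. Since $g$ has a single peak, $\theta^*\to\theta_0$. For $\rho=1/3$ we have $\eta^2=11/180$ and $\theta_0\simeq0.708$. The frequency of A is then $0.4146$, the known value for the best random mixture \cite{collective}.

Fix $\theta\in(1/2,\theta_0)$. For small $\gamma$ both $\Psi(\theta)$ and $\Psi(\theta-)$ exceed one, whereas for $\gamma=1/2$ both are below one. They are continuous in $\gamma$, so their mean equals one at some intermediate $\gamma$, where $\theta^*=\theta$. If $\theta$ is rational, the inequalities \eqref{crit} are strict there and persist on an interval. If $\theta$ is irrational, this $\gamma$ lies in $\mathcal E$ and has no optimal periodic sequence. Different slopes give different $\gamma$, so there are uncountably many such points. Similar staircases are known for lattice gases \cite{bak}, and aperiodic optima for products of matrices \cite{bousch}.

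It remains to show that $\mathcal E$ is small. Fix $a_0<1$ and regard $\Psi(\theta)-1$ and $\Psi(\theta-)-1$ as functions of $a$, with $s=1-a$ and $h=\eta s$. In a connected complex neighbourhood of $[0,a_0]$, the numbers $|a|$, $|b_1|$ and $|b_2|$ stay below some $\lambda<1$. There all these functions are analytic and uniformly bounded, and the terms with $k>n$ add up to $O(n^2\lambda^n)$. At $a=0$, $\Psi$ is zero if $n_2\ge1$, and at least $3(1-\eta^2)>2$ if $n_2=0$. So the functions form a normal family in which no limit vanishes identically.

Given a limit function, surround $[0,a_0]$ by a contour that avoids its zeros. By Hurwitz's theorem, nearby members of the family have a fixed number of zeros inside the contour. We divide out these zeros and apply the minimum modulus principle. By compactness, we find $\mu$ and $\kappa$ such that every member is at least $\kappa\prod_{j=1}^{\mu}|a-a_j|$ in modulus on $[0,a_0]$, for suitable points $a_j$. The set where it is smaller than $\zeta$ is thus covered by $\mu$ intervals of length $C\zeta^{1/\mu}$. For $\theta$ in a bounded range there are only $O(n^2)$ different lists $(n_2,\dots,n_n)$, and members with the same list differ by $O(n^2\lambda^n)$. All their zeros in $[0,a_0]$ are therefore covered by $O(n^2)$ intervals of exponentially small length, for every $n$. Hence $\mathcal E$ is a countable union of sets of Hausdorff dimension zero, and the second result is proved.

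We now turn to $\gamma\ge2/3$, where $a\le0$ and the interaction in \eqref{gas} oscillates. Put $r=-a\in[0,1/2]$ and $q=b_1b_2=r^2-h^2$. Then
\begin{equation}
s=1+r,\quad D=1+2r+q,\quad Dr\le\frac98,\quad h<\frac12,\quad -\frac{1-2r}{3}\le q\le r^2 .
\end{equation}
Let $g_3$ and $g_5$ be the gains per turn of ABB and ABABB. The periodic solutions of \eqref{S} give
\begin{align}
3g_3&=2+Dr\left[\frac{(1+b)^2}{1+rb^2}\right]=2+2Dr\frac{\Lambda_3}{\Delta_3},\label{g3}\\
5g_5&=3+Dr\left[\frac{2+(2-r)b-3rb^2-rb^3}{1-r^2b^3}\right]=3+Dr\frac{\Lambda_5}{\Delta_5},\label{g5}
\end{align}
where
\begin{align*}
\Lambda_3&=1-r+r^2-rq=1-r+r^2-r^3+rh^2,\\
\Delta_3&=(1+rb_1^2)(1+rb_2^2)=1+2r^3+2rh^2+r^2q^2,\\
\Lambda_5&=2-r+6r^2-4r^3+8r^4+(r-2r^2-4r^3+2r^4)q-3r^3q^2,\\
\Delta_5&=(1-r^2b_1^3)(1-r^2b_2^3)=1+2r^5+6r^3h^2+r^4q^3\ge1 .
\end{align*}
The term of $\Lambda_5$ linear in $q$ is $r(1-2r)q-2r^3(2-r)q\le(1-2r)/4$. Therefore
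\begin{equation}
0<\Lambda_5\le3-(1-2r)\left(\tfrac34+3r+4r^3\right)\le3 .\label{L5}
\end{equation}
Set $g^*=\max(g_3,g_5)\ge2/3$ and $\Phi(W)=G(W)-g^*|W|$. We must show that $\Phi$ is bounded above.

The first step is to shorten $W$ without lowering $\Phi$. Fix a prefix and a suffix, and let $G_n$ and $\Phi_n$ refer to the sequence with $n$ copies of a given block between them. If the block is A, then $G_n$ is a linear combination of $1$ and $(-r)^n$, so
\[
\Phi_2=(1-r)\Phi_1+r\Phi_0-sg^* .
\]
Any occurrence of AA can thus be shortened with an increase of $\Phi$ of at least $2/3$.

If the block is B, eq.~\eqref{modes} gives $G_n-G_0=D[w\tilde w(1-b^n)/(1-b)^2]$. Here $w$ and $\tilde w$ are the states reached from $w=1$ by the prefix and by the reversed suffix. As $G_n$ is a combination of $1$, $b_1^n$ and $b_2^n$,
\[
\Phi_3=(1-2r)\Phi_2+(2r-q)\Phi_1+q\Phi_0-Dg^* .
\]
For $q\ge0$ the first three terms are a convex combination. For $q<0$ we write instead
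\[
\Phi_3=(1-2r)\Phi_2+2r\Phi_1+|q|(G_1-G_0)-(1+2r)g^* .
\]
Both games preserve the bound $|w|\le s/(1-r)$, whence $|G_1-G_0|\le s^3/(h(1-r)^2)$. Also $|q|/h=h-r^2/h\le(1-2r)(1+4r)/(3s)$. It follows that
\[
(1+2r)g^*-|q|(G_1-G_0)\ge\frac{(1-3r)^2(1+2r)+8r^4}{3(1-r)^2}>0 .
\]
In either case, any occurrence of BBB can be shortened with an increase of $\Phi$ of at least $\kappa$.

When neither AA nor BBB is left, the sequence is a product of the blocks ${\rm X}={\rm ABB}$ and ${\rm Y}={\rm AB}$, apart from at most three games at its ends. For the block X, $G_n-3ng_3$ is a combination of $1$, $(-x_1)^n$ and $(-x_2)^n$, with $x_j=rb_j^2$. Its value for $n=3$ is the average of its values for $n=2,1,0$, with weights $1-x_1-x_2$, $x_1+x_2-x_1x_2$ and $x_1x_2$. These are nonnegative, since $x_1+x_2=2r(r^2+h^2)\le1/2$. So XXX can be shortened with an increase of $\Phi$ of at least $3(g^*-g_3)\ge0$. Up to a bounded error, we are left with cycles
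\[
{\rm YX}^{l_1}\,{\rm YX}^{l_2}\cdots{\rm YX}^{l_n},\qquad l_i\in\{0,1,2\}.
\]

The gain of these cycles can be written exactly. Put $c=-b$, $x=rc^2$ and $u=s/(1+x)$. Write the state just after the A of a block as $w=u+rc(1-b)u\,y$. By \eqref{modes}, passing to the next block maps $y$ to $y'=-xy$ if the present block is X, and to $y'=1+rcy$ if it is Y. With $V(y)=D[rc(1+b)uy/(1+x)]$, direct substitution gives the gains
\[
\mbox{X: }3g_3+V(y)-V(y'),\qquad
\mbox{Y: const}+Dr[c^2u^2y]+V(y)-V(y').
\]
The terms in $V$ cancel around the cycle. Let $y_i$ be the value of $y$ at the $i$-th Y, and $Z_i=1+rcy_i$. Then
\begin{equation}
y_{i+1}=(-x)^{l_i}Z_i,\qquad Z_{i+1}=1+rc(-x)^{l_i}Z_i .\label{Z}
\end{equation}
For ABABB all $l_i$ equal one, $Z_i=Z\equiv1/(1+r^2c^3)$ and $y_i=-xZ$. In general,
\[
y_{i+1}+xZ=\big((-x)^{l_i}+x\big)Z_i-rcx\,(y_i+xZ),
\]
and summing over the cycle gives $\sum_i(y_i+xZ)=Z\sum_i((-x)^{l_i}+x)Z_i$.

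Let $c_1=r-h$ and $c_2=r+h$, and let $\{\phi\}=-[\phi]$ be the divided difference in the variable $c$. Put $E=(1+rc^2)(1+r^2c^3)$ and $\psi_i=c^2Z_i/E$. Comparing with the cycle in which all $l_i=1$, we obtain
\begin{align}
\Phi_{\rm cyc}=-5n(g^*-g_5)&-\sum_{i:\,l_i=0}\Big(Drs^2\{\psi_i\}-3(g^*-g_3)\Big)\nonumber\\
&-\sum_{i:\,l_i=2}\Big(Dr^2s^2\{c^2\psi_i\}+3(g^*-g_3)\Big).\label{XY}
\end{align}
We now show that no term on the right is positive.

Let $z=|c_1|$. Since $z+c_2=2\max(r,h)\le1$ and $z\le c_2$, we have $z\le1/2$ and $q^2\le z/4$. For $k\ge1$, $\{c^k\}$ is a polynomial in $r$ and $h$ with nonnegative coefficients, equal to one at $r=h=1/2$. Hence $0\le\{c^k\}\le1$. Iterating \eqref{Z} expands $Z_i-1$ as a series whose $j$-th term is a product of $j$ factors taken from $rc$, $-r^2c^3$ and $r^3c^5$. A negative term contains at least $j+1$ powers of $r$ and three powers of $c$. Therefore
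\[
Z_i(c_2)\ge1-\frac{r^2c_2^3}{1-r}\ge\frac{1+z}{2},\qquad
\{Z_i\}\ge-\frac{r^2}{1-r}\ge-r .
\]
We have $E(c_1)E(c_2)=\Delta_3\Delta_5$. The product rule $\{\phi\chi\}=\{\phi\}\chi(c_2)+\phi(c_1)\{\chi\}$ then gives
\[
\Delta_3\Delta_5\{\psi_i\}=\Big(2r-r^2q^2(1+r\{c^3\})\Big)Z_i(c_2)+c_1^2E(c_2)\{Z_i\}.
\]
The first factor on the right is at least $2r(1-3z/32)$, and $c_1^2E(c_2)\le z^2+7q^2/8\le23z/32$. Thus
\begin{equation}
\Delta_3\Delta_5\{\psi_i\}\ge r\Big(1+\frac{6z-3z^2}{32}\Big)\ge r .\label{psi}
\end{equation}
It follows that $\{c^2\psi_i\}=2r\psi_i(c_2)+c_1^2\{\psi_i\}\ge0$, which settles the terms with $l_i=2$.

The terms with $l_i=0$ are also settled if $g^*=g_3$. If $g_5>g_3$, we use
\begin{equation}
15(g_5-g_3)=DrJ-1,\qquad J=\frac{3\Lambda_5}{\Delta_5}-\frac{10\Lambda_3}{\Delta_3}.\label{J}
\end{equation}
By \eqref{psi}, it is enough to show that $\Delta_3\Delta_5(J-1/(Dr))<5rs^2$. Since $\Lambda_5\le3$, $\Delta_5\ge1$ and $Dr\le9/8$, the left side is at most $\frac{73}{9}\Delta_3-10\Lambda_3$. Finally, $h^2\le1/4$, $r^2q^2\le1/64$ and $r^3\le r^2/2$ give
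\begin{align*}
5rs^2+10\Lambda_3-\tfrac{73}{9}\Delta_3
&=\tfrac{17}{9}-5r+20r^2-\tfrac{191}{9}r^3-\tfrac{56}{9}rh^2-\tfrac{73}{9}r^2q^2\\
&\ge\tfrac74-7r+9r^2>0 .
\end{align*}
So $\Phi\le C$, and the better of ABB and ABABB is optimal.

The same argument proves \eqref{defects} whenever $g_3\ne g_5$. If $g_5>g_3$, every shortening raises $\Phi$ by at least $\kappa$ and changes $d$ by at most $C$, and each $l_i\ne1$ costs at least $\kappa$ in \eqref{XY}. If $g_3>g_5$, the same is true for the shortenings of AA and BBB. After them $d\le C(1+n)$, where $n$ is the number of blocks Y. Shortening XXX leaves $n$ unchanged, and each Y costs $5(g_3-g_5)$ in \eqref{XY}.

To locate the transition we study the sign of $DrJ-1$ at fixed $\rho$. For $r\le1/3$, the convex bound \eqref{L5} gives $\Lambda_5<2.4$, while $\Lambda_3\ge20/27$, $\Delta_3<5/4$ and $Dr\le16/27$. Hence $J<1.3$ and $DrJ<1$. At $r=1/2$ we have $0<q<1/4$, $\Lambda_5>2.8$, $\Delta_5\le5/4$, $\Delta_3\ge2\Lambda_3$ and $Dr>1$, so $DrJ>1$.

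For $1/3\le r\le1/2$, let primes denote derivatives in $r$, with $h=\eta(1+r)$. Then $0<(h^2)'<1/3$ and $1/3<q'<1$. The bounds $\Lambda_3\ge5/8$, $\Lambda_3'\le-1/9$, $\Delta_3<1.52$ and $\Delta_3'>0.6$ give $-10(\Lambda_3/\Delta_3)'>2.3$. Bounding term by term,
\[
\Lambda_5'\ge-\tfrac52+12r-12r^2+32r^3,\qquad
\Delta_5'\le\tfrac1{50}+\tfrac92r^2+2r^3+10r^4 .
\]
The first polynomial minus three times the second is concave, and it exceeds $-1.6$ at both ends of the interval. Thus $(\Lambda_5/\Delta_5)'>-1.6$ and $J'>-2.5$. At a point where $DrJ=1$ we have $J\ge8/9$, and so
\[
\frac{(DrJ)'}{Dr}=J'+\Big(\frac2s+\frac1r\Big)J>-2.5+\frac{80}{27}>0 .
\]
There is therefore exactly one such point, and it defines $\gamma_c\in(8/9,1)$. For $\rho=1/3$, substitution in \eqref{J} gives $DrJ\simeq0.87$ at $\gamma=0.94$ and $DrJ\simeq1.12$ at $\gamma=0.95$. This completes the third result. At the endpoint $\gamma=1$ it agrees with refs.~\cite{dinis,luck}.

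The effects of the bias and of a finite population can be treated together. The idea, familiar from the stability of optimal periodic orbits \cite{yuan}, is that by \eqref{defects} each departure from $P$ has a fixed price, which a small perturbation cannot pay. Let $Q$ be the least period of $P$, let $P_j$ be its $j$-th game ($j$ modulo $Q$), and let $g_P$ be its gain per turn with bias $\epsilon$. Expectations evolve linearly under a blind sequence, so $P$ gains $g_PT+O(1)$ in $T$ turns for every $N$.

For small $|\epsilon|$, both $M_{\rm A}$ and $M_{\rm B}$ still contract differences of states by a factor $\lambda<1$ in the norm $\max_j|w(b_j)|$. Let $V_j(\pi)$ be the limit as $n\to\infty$ of the mean gain in $nQ-j$ turns of $P$, started at phase $j\in\{0,\dots,Q-1\}$ and state $\pi$, minus $(nQ-j)g_P$. The functions $V_j$ are affine in $\pi$, depend smoothly on $\epsilon$, and are defined only up to a common constant. They satisfy
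\begin{equation}
(\mbox{mean gain of }P_j\mbox{ in state }\pi)+V_{j+1}(M_{P_j}\pi)-V_j(\pi)=g_P .\label{bias}
\end{equation}

Take any strategy, and let $W$ be the random sequence of $T$ games that it generates. If the $Q$ games before turn $t$ form a period of $P$, let $j_t$ be the phase that follows them; otherwise put $j_t=0$. Call turn $t$ {\em irregular} unless the game played is $P_{j_t}$ and $j_{t+1}=j_t+1$. A turn is regular whenever it forms a piece of $P$ together with the $Q$ previous ones. So there are at most $Q(d(W)+1)$ irregular turns. Define
\[
H_t^\epsilon(\pi)=(\mbox{mean gain in state }\pi)+V_{j_{t+1}}(M\pi)-V_{j_t}(\pi)-g_P,
\]
where the gain and $M$ refer to the game played in turn $t$. By \eqref{bias}, $H_t^\epsilon$ vanishes in regular turns. Let $\bar\pi(t)$ be the deterministic trajectory that $W$ produces from the same initial state when $\epsilon=0$ and $N=\infty$. Telescoping and using \eqref{defects},
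\begin{equation}
\sum_{t\ \rm irregular}H_t^0(\bar\pi(t))\le C-\kappa\times(\mbox{number of irregular turns}).\label{price}
\end{equation}

In each turn, imagine that the players drawn toss the coins of both games, and that only the chosen game counts. For each game, the gain per player and the new state deviate from their means, conditioned on everything before the draw. Let $e_t$ be the sum of the sizes of these deviations. Hoeffding's inequality, which also holds for sampling without replacement \cite{hoeffding}, gives $\langle\exp(\kappa Ne_t^2)\rangle\le2$. Put $\bar e_t=(1-\lambda)\sum_{k\ge0}\lambda^ke_{t-k}$. By convexity, $\bar e_t$ obeys the same bound. By contraction, the true state satisfies $|\pi(t)-\bar\pi(t)|\le C(|\epsilon|+\bar e_t)$.

Now consider the actual gain in turn $t$ plus $V_{j_{t+1}}(\pi(t+1))-V_{j_t}(\pi(t))-g_P$. Let $\nu_t$ be the value it would take if the turn were regular. Since $j_t$ is fixed before the draw, \eqref{bias} gives $\langle\nu_t\rangle=0$. In an irregular turn the quantity is at most
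\[
\nu_t+H_t^\epsilon(\pi(t))+Ce_t\le\nu_t+H_t^0(\bar\pi(t))+C(|\epsilon|+\bar e_t).
\]
Summing over $t$ and using \eqref{price},
\[
\langle\mbox{total gain}\rangle-g_PT\le C+\sum_{t=1}^T\Big\langle\max\big(0,\;C|\epsilon|+C\bar e_t-\kappa\big)\Big\rangle .
\]
If $C|\epsilon|\le\kappa/2$, the $t$-th term vanishes unless $\bar e_t$ exceeds a fixed positive number. Its mean is therefore exponentially small in $N$. This proves \eqref{finiteN}.

In conclusion, we have determined the optimal strategy in the collective Parrondo games for every fraction of active players. The sequence ABB, used in ref.~\cite{dp} merely as an example of a blind strategy, is the best of all strategies for fair games at both fractions considered there, $\gamma=0.5$ and $\gamma=0.675$. For smaller fractions the optimum passes through infinitely many periodic sequences, and also through aperiodic ones. Outside a set of dimension zero, the information used by the SR strategy is worth at most an exponentially small amount, however cleverly it is employed. We have not estimated the admissible bias $\epsilon_0$, nor proved that the staircase is monotone in $\gamma$. It also remains open whether the same picture holds for games of larger modulus and for the flashing ratchet itself.

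\end{document}
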